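# Near-Linear Smoothed Complexity of 2-Opt with Neighbour Lists in the Euclidean Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In experiments, the 2-opt heuristic for the Travelling Salesperson Problem (TSP) stops after a nearly linear number of steps. The published smoothed bounds for the Euclidean plane, due to Englert, Röglin & Vöcking and to Manthey & van Rhijn, have exponent $4+\frac13$ in the number $n$ of cities. We close this gap for 2-opt as it is usually implemented, where one of the two inserted edges must join nearby cities. For every pivot rule, the smoothed number of steps is at most $n^{1+o(1)}$ from the standard initial tours, and at most $n^{3/2+o(1)}$ from an arbitrary tour. Both exponents are optimal. The bounds hold for arbitrary bounded densities and for Gaussian perturbations, and the perturbation strength enters only through an additive term. If the average density is also bounded from below, neighbour lists of polylogarithmic length have the same local optima as unrestricted 2-opt with high probability.

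**Keywords:** Travelling Salesperson Problem, local search, smoothed analysis, neighbour lists

## 1 Introduction

The Euclidean TSP asks for a shortest tour through $n$ given points. Since the problem is NP-hard, it is often attacked by local search. The simplest such method is 2-opt, which keeps replacing two edges of the tour by two others of smaller total length.

In the worst case 2-opt takes exponentially many steps, even in the plane [5]. For general edge weights no pivot rule avoids this [9]. In experiments the number of steps is far below quadratic, and roughly linear when the initial tour is built greedily [10].

A series of probabilistic analyses has tried to explain this. For uniform points in the plane, Chandra, Karloff & Tovey [4] proved a bound of $O(n^{10}\log n)$. Englert, Röglin & Vöcking [5] obtained $\tilde O(n^{4+1/3}\phi^{8/3})$ for densities bounded by $\phi$, and $\tilde O(n^{3+5/6}\phi^{8/3})$ if the initial tour comes from an insertion heuristic. Gaussian perturbations were analysed directly by Manthey & Veenstra [12] in dimension at least four, and by Manthey & van Rhijn [11] in all dimensions. The latter obtain $O(n^{4+1/3}/\sigma^2)$ in the plane for small $\sigma$, and expect that a better dependence on $n$ requires new techniques.

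These bounds allow any improving step, but the programs used in the experiments are more selective. They examine only steps in which one inserted edge joins a city to one of its near neighbours [1, 10]. Toth & Vigo [16] impose a length threshold on this edge instead. The other three edges of the step may be arbitrarily long. We determine the exponent of the smoothed complexity of this algorithm in the plane.

- For every pivot rule and every $\delta>0$, the expected number of steps is $O(n^{1+\delta})$ from any $O(\log n)$-approximate tour, and $O(n^{3/2+\delta})$ from any tour. The density bound and the length threshold contribute an additive polynomial term (Theorem 15).
- If the average density is bounded from below, the same holds for lists of nearest neighbours. With lists of polylogarithmic length, the final tour is with high probability locally optimal for unrestricted 2-opt (Theorem 16).
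- Both exponents are attained on uniformly random points (Theorem 17).

We borrow two ideas. Following an edge through several linked steps is due to Englert et al. [5, 6]. Fixing distances and using the randomness of angles comes from [5, 11].

Those analyses show that every short sequence of linked steps shortens the tour noticeably. We instead replace the tour length by a potential that depends on the instance. Under this potential, a tiny improvement $g$ is magnified to about $g^\gamma$, for a small constant $\gamma>0$. The main obstacle is that a long edge couples the surroundings of its two endpoints. We show that in the plane such couplings cannot form large networks.

Section 2 collects the tools. Section 3 cuts a run into pieces of bounded size, and Section 4 studies how these pieces interact. Section 5 constructs the potential and proves the upper bounds. Section 6 treats the local optima and the lower bound.

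## 2 Preliminaries

### 2.1 Travelling Salesperson Problem

We write $|ab|$ for the Euclidean distance between $a,b\in\mathbb R^2$. A *2-change* $(a,b,c,d)$ on four distinct points removes the edges $ab,cd$ and inserts $bc,ad$. Its *gain* is
$$|ab|+|cd|-|bc|-|ad|.$$
A *run* is a sequence of tours, each obtained from the previous one by a 2-change of positive gain.

Fix $\rho\ge1$. A 2-change is *near* if at least one inserted edge has length at most $\rho/\sqrt n$, and *far* otherwise. It is a *$K$-list 2-change* if it can be labelled so that $c$ is one of the $K$ nearest neighbours of $b$ and $|bc|<|ab|$. Our upper bounds do not use this last inequality.

A *form* $F$ is an integer vector indexed by pairs of points. Its *norm* is $\|F\|_1$ and its *value* is $\operatorname{val}F=\sum_eF_e|e|$. Its edges are the pairs with $F_e\ne0$, and its points are their endpoints. The form of a 2-change is $ab+cd-bc-ad$, so its value is the gain. For a point $x$ of $F$, put
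$$u_{F,x}(y)=\sum_qF_{xq}\,|yq|.$$
This function describes how $\operatorname{val}F$ changes when $x$ is moved to $y$. The points $q$ with $F_{xq}\neq0$ are the *neighbours* of $x$ in $F$. For a real vector $\psi$ indexed by pairs, we write $\psi(F)=\sum_e\psi_eF_e$.

### 2.2 Smoothed Analysis

The $n$ points are independent, and each has its own density on $\mathbb R^2$, bounded by $\phi\ge1$. Three cases are of interest.

- In a *$\phi$-perturbed* instance [5], all densities are supported on the unit square.
- A $\phi$-perturbed instance is *spread* if the average of the $n$ densities is at least $1/\phi$ on the whole square. Uniform instances are spread.
- In a *Gaussian* instance [11, 12], an adversary places the points in $[-1,1]^2$, and each is perturbed by Gaussian noise of standard deviation $\sigma\le1$. Here we take $\phi=\sigma^{-2}$.

Our bounds hold for all runs simultaneously. The initial tour and the pivot rule may therefore be chosen after the points are drawn.

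The following conventions apply up to and including Lemma 13. We fix $\delta\in(0,1]$, let $N\ge n$, and set
$$\epsilon=N^{-\delta},\qquad R=N^\eta .$$
The constant $\eta>0$ is chosen last and sufficiently small, and $N$ is sufficiently large. Implied constants, including the exponent in $R^{O(1)}$, never depend on $\eta$, $n$ or $N$.

We assume $\rho\phi\le R$ and scale the plane by $\sqrt{\phi n}$. All densities are then at most $1/n$, and every near 2-change inserts an edge of length at most $R$. We enlarge the class of near 2-changes to all those with this property.

### 2.3 Basic Results

**Lemma 1.** *Let $Z\subseteq(\mathbb R^2)^j$ be measurable. Suppose that every section of $Z$ obtained by fixing the first $i$ points has volume at most $V$. Then some $j$-tuple of distinct points of the instance lies in $Z$ with probability at most $n^iV$.*

*Proof.* There are at most $n^j$ tuples, and each lies in $Z$ with probability at most $Vn^{i-j}$. ∎

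**Lemma 2.** *Let $\mathcal V\subseteq\mathbb Z^D$ consist of vectors of norm at most $m$, and let $f$ be a linear functional. There is $C=C(D,m)$ such that:*

1. *The nonzero numbers $|f(v)|$, $v\in\mathcal V$, are covered by $D$ intervals $[s,Cs]$.*
2. *For every $t>0$, some linear functional with coefficients bounded by $Ct$ agrees with $f$ on all $v\in\mathcal V$ with $|f(v)|\le t$.*

*Proof.* Go through $\mathcal V$ in order of increasing $|f(v)|$, and keep each vector that is independent of those kept before. By Cramer's rule, every $v$ is a combination with bounded coefficients of the vectors kept up to that moment. This gives the first claim. For the second, prescribe the values on the kept vectors with $|f(v)|\le t$, and solve using a nonsingular square submatrix. ∎

### 2.4 Limiting the Adversary

We first consider a difference of two distances.

**Lemma 3.** *Let $w=|bd|>0$, let $J$ be an interval of length $g$, and put $f(x)=|xb|-|xd|$.*

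1. *For $r\ge1$, the points $x$ with $|xb|\le r$ and $f(x)\in J$ have area $O\big(r^2\sqrt{g/\min\{w,1\}}\big)$.*
2. *Let $x$ move on a circle of radius $\ell$ whose centre is within $\ell/10$ of both $b$ and $d$. Let $h(x)$ be the distance from $d$ to the line $xb$. For $H>0$, the positions with $f(x)\in J$ and $\max\{h(x),\sqrt{gw}\}\ge H$ have angular measure $O(g/H)$.*

*Proof.* Let $\omega$ be the signed angle between $x-b$ and $d-b$. Given $|xb|=s$, the law of cosines confines $\cos\omega$ to an interval of length $O(g/\min\{s,w\})$. So $\omega$ lies in a set of measure $O(\sqrt{g/\min\{s,w\}})$. Integrating over $s$ gives the first claim.

For the second claim, $\nabla f(x)$ is the difference of the unit vectors from $b$ and from $d$ towards $x$. It has length at least $h(x)/|xd|$. It is perpendicular to the bisector of these vectors, which is nearly radial. Moreover, $\omega$ changes at a rate comparable to the angle at the centre. Hence $|df/d\omega|=\Omega(h)$, where $h=w|\sin\omega|$.

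It follows that $f$ is monotone on two arcs, and that the set $E$ of angles with $f\in J$ satisfies $\int_Ew|\sin\omega|\,d\omega=O(g)$. Thus $E$ has measure $O(\sqrt{g/w})$, and its part with $h\ge H$ has measure $O(g/H)$. Use the first bound if $H\le\sqrt{gw}$, and the second otherwise. ∎

Longer sums of distances can be almost constant. The next lemma shows that this behaviour extends from a small set to nearly the whole disk, and that it requires close pairs of points. It is a Remez-type inequality. Deriving such inequalities from valency is a known method [2, 15].

**Lemma 4.** *For every $m$ there is $C_1\ge1$ with the following property. Let $D$ be a disk of radius $r\ge1$, and let $0<\theta\le1/(2r)$. Let $u(y)=\sum_{q\in P}u_q|yq|$, where $\emptyset\ne P\subseteq D$ and the $u_q$ are nonzero integers with $\sum|u_q|\le m$. Suppose that $|u-t|\le\tau$ on a subset of $D$ of area at least $\theta$, for some real $t$.*

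1. *We have $|u(y)-t|\le\theta^{-C_1}\tau$ for all $y$ in the concentric disk $4D$ with $\operatorname{dist}(y,P)\ge\theta$.*
2. *If $\tau<\theta^{C_1}$, then every point of $P$ is within $\theta$ of another point of $P$.*

*Proof.* Constants in this proof depend only on $m$. We use Cartwright's theorem [3], [8, Theorem 2.3]: if $f=\sum a_jz^j$ is holomorphic on the unit disk and takes no value more than $p$ times, then
$$|f(z)|\le A(p)\max_{0\le j\le p}|a_j|\,(1-|z|)^{-2p}.$$
The functions of this kind with $\max_{j\le p}|a_j|=1$ thus form a normal family, and none of their limits vanishes on an interval. Consequently
$$\max_{[-1/2,1/2]}|f|\le A'(p)\max_{[-1/4,1/4]}|f|.\tag{1}$$
This also holds for constant $f$.

Consider a line that avoids $P$, with arclength parameter $z$, and let $s(z)$ be the distance to $P$. The restriction $f$ of $u-t$ to this line extends holomorphically to the union of the complex disks with real centres $z$ and radii $s(z)$.

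For a complex number $v$, multiply $f-v$ over all choices of signs of the square roots. The product is a polynomial of degree at most $2^m$, and it is nonzero for all but finitely many $v$. By the open mapping theorem, $f$ is therefore constant or takes no value more than $2^m$ times. So (1) applies, after rescaling, on each of these disks and their concentric subdisks. Also, the real set $\{|f|\le\tau\}$ is a union of $O(1)$ intervals.

Now let $y$ be as in the first claim. Discard the lines through $y$ whose angle with some line $yq$, $q\in P$, is less than $c\theta/r^2$. For a small constant $c$, they cover area at most $\theta/2$ in $D$. Hence a remaining line meets the given subset in length $\Omega(\theta^2)$. On this line $s\ge\Omega(\theta^4)$, and $|f|\le\tau$ on an interval of length $\Omega(\theta^2)$ inside $D$.

Let $I(z)$ be the interval of radius $s(z)/4$ about $z$. Applying (1) $O(\log(1/\theta))$ times bounds $f$ on $I(z_0)$, where $z_0$ is the centre of the interval just found. One further application carries a bound from $I(z)$ to $I(z\pm s(z)/8)$. We reach $y$ after $O(1+\int dz/s(z))=O(\log(1/\theta))$ such steps. Each application costs a constant factor, which proves the first claim with some exponent $C$.

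For the second claim, suppose that $q\in P$ has no other point of $P$ within $\theta$. For a vector $v$ of length $c\theta$, with $c$ small,
$$|u(q+v)+u(q-v)-2u(q)|\ge2|v|-O(|v|^2/\theta)\ge c\theta .$$
Apply the first claim with $\theta'=c'\theta$. Every point of $2D$ is within $O(\theta')$ of a point at distance at least $\theta'$ from $P$, and $u$ is $m$-Lipschitz. So $|u-t|\le\theta'^{-C}\tau+O(\theta')$ on $2D$. For small $c'$, the two estimates give $\tau=\Omega(\theta^{C+1})$. Since $\theta\le\frac12$, a large enough $C_1$ works for both claims. ∎

**Corollary 5.** *Let $\kappa=1/(2C_1)$. Let $F$ be a nonzero form of norm at most $m$ on $O(1)$ labelled points. Fix one of these points, and let the others range over the disk of radius $R^5$ about it. The configurations with $|\operatorname{val}F|\le\tau$ have volume at most $R^{O(1)}\tau^\kappa$.*

*Proof.* Let $\theta=\tau^\kappa$. We may assume $\theta\le1/(2R^5)$, as the claim is trivial otherwise. The configurations with two points within $\theta$ have volume at most $R^{O(1)}\theta^2$. Choose a point $x$ of $F$ that is not the fixed one. If the other points are pairwise more than $\theta$ apart, Lemma 4(2) confines $x$ to a set of area less than $\theta$. ∎

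## 3 Analysis of Single Edges

We label every near 2-change so that
$$|bc|\le R\quad\text{and}\quad|cd|\le|ab|.$$
It is a *slide* if in addition $|cd|\le R^2$ and its gain lies in $(0,\epsilon]$. We say that the slide *moves* the edge $ab$ to $ad$. One endpoint stays in place, and the other travels at most $2R^2$. Being a slide depends only on the four points, and not on a tour.

**Lemma 6.** *There is $k=k(\delta)\ge2$ such that the following hold with probability $1-O(N^{-4})$.*

1. *Every slide has gain at least $N^{-20}$.*
2. *Let $e_0,e_1,\dots$ be edges of length at least $2R$, each moved to the next by a slide. Then at most $k$ of them are distinct.*

*Proof.* By Lemma 1, two points are within $N^{-3}$ with probability $O(N^{-5})$. Given $a,b,c$ with $|ac|\ge N^{-3}$, Lemma 3(1) shows that the points $d$ giving a slide of gain at most $N^{-20}$ have area $O(R^4N^{-17/2})$. Lemma 1 with $i=3$ yields the first claim.

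For the second claim, let $j=\lceil24/\delta\rceil$, and suppose that the edges have more than $2j$ endpoints in total. Start with the set $S$ of endpoints of $e_0$. Take the first slide $(a,b,c,d)$ of the sequence with $d\notin S$, and add $c$ and $d$ to $S$. This can be done $j$ times.

Each time, $a$ and $b$ are already in $S$. If $c$ is new, it lies in a disk of radius $R$. Since $|ac|\ge R$, Lemma 3(1) confines $d$ to area $O(R^4\sqrt\epsilon)$. There are $O(1)$ ways to assign the roles to the points. By Lemma 1, such a configuration exists with probability $O(n^2(R^6\sqrt\epsilon)^j)=O(N^{-4})$. So $k=4j^2$ works. ∎

For the rest of this section, assume the conclusions of Lemma 6 and fix a run with $T$ steps. A step is *coarse* if it is far or has gain greater than $\epsilon$. A step that is neither coarse nor a slide is a *merge*. Both edges removed by a merge are longer than $R^2$. Let $U$ be $n$ plus the number of coarse steps.

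**Lemma 7.** *The run contains at most $2U$ merges.*

*Proof.* Mark the initial edges and the edges inserted by coarse steps. In any other step, leave $bc$ unmarked, and mark $ad$ exactly if $ab$ was marked. We claim that unmarked edges have length at most $R^2$. Then each merge decreases the number of marked edges, no slide increases it, and the lemma follows.

Let $e$ be the first unmarked edge longer than $R^2$. Trace it back by passing from $ad$ to $ab$, until reaching an edge that was inserted as $bc$. All steps on the way have $|cd|\le|ab|\le R^2$, so they are slides. We obtain a sequence of slides that moves an edge of length at most $R$ to $e$.

Every slide satisfies $|ad|\le2|ab|+R$. The maximal final part of the sequence with lengths at least $2R$ thus begins with length at most $5R$, and each of its slides at most triples the length. It contains at most $k$ distinct edges. Hence $|e|\le5\cdot3^kR\le R^2$, a contradiction. ∎

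From now on, $m=2k$, and $C_1$ and $\kappa$ refer to this $m$. A form is *local* if it is nonzero, has norm at most $m$, and its points have diameter at most $R^5$.

A *loop* is a nonempty cyclic sequence of at most $k$ slides, in which each slide moves the edge produced by the previous one, and all these edges have length at least $R^4/2$. The points of its slides fall into two disjoint groups $A$ and $B$, each of diameter at most $R^3$. We call these the *ends* of the loop. A slide is *at* the end that contains its points $b,c,d$. Its point $a$ lies in the other end.

The form of a loop is the sum of the forms of its slides. The long edges cancel, so this form equals $\alpha+\beta$, where
$$\alpha=\sum_{\text{slides at }A}(cd-bc),\qquad\beta=\sum_{\text{slides at }B}(cd-bc).$$
The *gain* of the loop is $g=\operatorname{val}\alpha+\operatorname{val}\beta\in(0,k\epsilon]$.

**Lemma 8.** *There is a multiset $\mathcal M$, consisting of loops and of slides with local forms, such that $T\le k|\mathcal M|+O(U)$ and the sum of the forms in $\mathcal M$ has norm $O(U)$.*

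*Proof.* Join two slides of the run if the edge $ad$ inserted by the first is next removed by the second, in the role of $ab$. This partitions the slides into chains. If a chain involves no edge longer than $R^4$, its slides have local forms, and we put them into $\mathcal M$.

Suppose that a chain involves an edge longer than $R^4$. Consider the maximal part of the chain around this edge in which the moving edge has length at least $2R$. It contains at most $k$ distinct edges, and consecutive lengths differ by at most $2R^2$. So all its edges are longer than $R^4/2$, and the part is the whole chain.

The first edge of such a chain is initial, or was inserted by a coarse step or a merge. By Lemma 7 there are $O(U)$ such chains. Each is a walk on at most $k$ edges, so it splits into loops and fewer than $k$ further slides. We put these loops into $\mathcal M$.

Only $O(U)$ steps have been left out. The forms of all steps sum to the difference between the first and the last tour, which has norm at most $2n$. ∎

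## 4 Linked 2-Changes

### 4.1 Critical Loops

If $\alpha$ and $\beta$ both have nonnegative value, the two ends of a loop can be treated separately. The difficulty is that one end may pay for a loss at the other. Put $\delta_1=\kappa\delta/4$. We call a loop *critical* if
$$\min\{\operatorname{val}\alpha,\operatorname{val}\beta\}<-N^{-\delta_1}g .$$
In a critical loop, both $\alpha$ and $\beta$ are nonzero.

Consider a loop with slides at both ends. Let $\ell$ be the length of one of its long edges, so that all distances between the ends are $\Theta(\ell)$. The *height* of a slide $(a,b,c,d)$ is the maximum of $\sqrt{g|bd|}$ and the distance from $d$ to the line $ab$. Let $H_A$ and $H_B$ be the largest heights at the two ends, and put
$$\lambda=\frac{H_AH_B}{g\,\ell}.$$

**Lemma 9.** *Both $\operatorname{val}\alpha$ and $\operatorname{val}\beta$ lie within $O(g\lambda(1+\lambda)^2)$ of the interval $[0,g]$.*

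*Proof.* Choose an axis parallel to one long edge of the loop. Each slide turns the edge by $O(\vartheta)$, where $\vartheta=(H_A+H_B)/\ell$. So all long edges of the loop make an angle $O(\vartheta)$ with the axis.

Let $A_0$ and $B_0$ be the convex hulls of their endpoints at the two ends. Let $w_A$ be the largest $|bd|$ among the slides at $A$, and put $V_A=H_A+w_A\vartheta$. Since $w_A\le\ell$ and $w_A\le H_A^2/g$,
$$V_A\le2\ell\vartheta\quad\text{and}\quad V_A\le(2+\lambda)H_A .$$
Summing the displacements $d-b$ shows that $A_0$ has width $O(V_A)$ perpendicular to any direction within $O(\vartheta)$ of the axis. The same statements hold for $B$. In particular, every segment from $A_0$ to $B_0$ makes an angle $O(\vartheta)$ with the axis.

The mixed second derivative of $|xy|$, in directions $v$ for $x$ and $v'$ for $y$, is $-v^\perp v'^\perp/|xy|$. Here $\perp$ denotes the component perpendicular to $xy$. Integrating gives, for $b,d\in A_0$ and $a,a_0\in B_0$,
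$$\big|(|ab|-|ad|)-(|a_0b|-|a_0d|)\big|=O(V_AV_B/\ell)=O(g\lambda(1+\lambda)^2).$$

Now $\operatorname{val}\alpha$ is the total gain of the slides at $A$, minus the sum of $|ab|-|ad|$ over these slides. If every $a$ is replaced by one fixed $a_0$, this sum telescopes to zero. The claim for $\alpha$ follows, and $\beta$ is symmetric. ∎

The next lemma is the reason for our restriction to the plane. The *type* of a loop records which labelled points play which roles.

**Lemma 10.** *Fix a type and the positions of all points of the end $A$. The positions of the points of $B$ that give a critical loop have volume at most $R^{O(1)}\epsilon^{\kappa/2}$.*

*Proof.* Restrict each of $g,\ell,H_A,H_B$ to a dyadic range. This determines $\lambda$ up to a constant factor, and Lemma 9 shows that criticality requires $\lambda=\Omega(N^{-\delta_1})$. Fix also which slides attain $H_A$ and $H_B$. Every slide of the loop has gain in $(0,g]$. We use three constraints.

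First, let $(a^*,b,c,d)$ be the slide attaining $H_A$, so that $a^*\in B$. Lemma 3(2), applied on circles about $b$, confines $a^*$ to area $O(\ell^2g/H_A)$.

Second, fix $a^*$. The other points of $B$ lie within $R^3$ of it, and $|\operatorname{val}\beta|=O(g(1+\lambda)^3)$ by Lemma 9. By Corollary 5, these conditions define a set $Z$ of volume at most $R^{O(1)}g^\kappa(1+\lambda)^{3\kappa}$. The set $Z$ is invariant under rotations about $a^*$.

Third, let $(a',b',c',d')$ be the slide attaining $H_B$. Rotating $B$ about $a^*$ leaves $|c'd'|-|b'c'|$ unchanged. For this slide, it has the same effect as moving $a'$ on a circle about $a^*$. By Lemma 3(2), only a fraction $O(g/H_B)$ of each orbit in $Z$ is admissible.

The product of the three bounds is
$$R^{O(1)}\lambda^{-1}\cdot\frac{g\ell}{1}\cdot g^{\kappa}(1+\lambda)^{3\kappa},$$
because $\ell^2g^2/(H_AH_B)=g\ell/\lambda$. Heights are at most $2R^2$, so $g\ell=H_AH_B/\lambda=O(R^4/\lambda)$. Since $3\kappa\le2$, the volume is at most
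$$R^{O(1)}\lambda^{-2}(1+\lambda)^{3\kappa}g^\kappa\le R^{O(1)}N^{2\delta_1}g^\kappa .$$

For given $g$, the inequalities $H_A,H_B\le2R^2$, $\ell\ge1$ and $\lambda=\Omega(N^{-\delta_1})$ leave $O(\log^3(N/g))$ choices of dyadic ranges. Summing over these and over dyadic $g\le k\epsilon$ gives $R^{O(1)}N^{2\delta_1}\epsilon^\kappa=R^{O(1)}\epsilon^{\kappa/2}$. ∎

### 4.2 Components

A form is *basic* if it is the form of a critical loop, or if it is local and has absolute value at most $2k\epsilon$. For a loop that is not critical, each of $\alpha$ and $\beta$ is zero or basic. By Corollary 5, almost surely no basic form has value zero.

Join two basic forms if they share an edge. Different components of this graph use disjoint sets of edges. A component need not have bounded size: if $p$ and $q$ are very close, then $px+qy-qx-py$ has a tiny value for all $x$ and $y$. The next lemma shows that a bounded set of points nevertheless controls each component.

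For $u(y)=\sum_{q\in P}u_q|yq|$ with all $u_q\ne0$, let $\operatorname{osc}_\theta(u)$ be the supremum minus the infimum of $u$ on
$$\{y:\theta\le\operatorname{dist}(y,P)\le3R^5\}.$$

**Lemma 11.** *There is $C_2=C_2(\delta)$, and for every $\zeta>0$ there is $I=I(\zeta)$, such that the following holds with probability $1-O(N^{-4})$ if $\eta$ is small enough. For each component $\mathcal F$ there are $i\le I$ and sets of points $S_0\subseteq S$, with $|S_0|\le C_2$ and $|S|\le C_2i$, such that for $\theta=N^{-\zeta/i}$ and every $F\in\mathcal F$:*

1. *Every edge of $F$ has an endpoint in $S_0$.*
2. *Every point $x\notin S$ of $F$ has distance at least $\theta$ from all other points, and $\operatorname{osc}_\theta(u_{F,x})\le2\theta^{-C_1}|\operatorname{val}F|$.*

*Proof.* We grow a set $S$ of points by the following *extensions of weight $\theta$*.

- **(E1)** A point $x\notin S$ within $R^5$ of $S$ is within $\theta$ of another point $y$. Add $x$ and $y$.
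- **(E2)** A basic form $F$ has all its points within $R^5$ of $S$. It has a point $x\notin S$, with a neighbour $q$, such that
$$\{z:\ |zq|\le R^5,\ |\operatorname{val}F+u_{F,x}(z)-u_{F,x}(x)|\le|\operatorname{val}F|\}$$
has area less than $\theta$. Add the points of $F$.
- **(E3)** We have $\theta=\epsilon^{\kappa/2}$, and exactly one end of some critical loop meets $S$. Add the points of the loop.

Each extension adds at most $4k$ points. Fix the positions of a bounded set $S$ and the roles of the new points. Then the positions of the new points have volume at most $R^{O(1)}\theta$. This is clear for (E1), and follows from Lemma 10 for (E3). For (E2), place $x$ last. Its admissible positions lie in a nested union of sublevel sets of $|\operatorname{val}F|$, each of area less than $\theta$.

Start from a single point of some form in $\mathcal F$. In the first phase, apply extensions of weight $\theta_0=\epsilon^{\kappa/2}$ as long as possible, and call the result $S_0$. By Lemma 1, the probability that $j$ such extensions are possible from some starting point is $O(n(R^{O(1)}\theta_0)^j)$. This is $O(N^{-4})$ for $j=\lceil20/(\kappa\delta)\rceil$.

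In the second phase, for $i=1,2,\dots$, apply one extension (E1) or (E2) of weight $N^{-\zeta/i}$. Stop at the first $i$ for which there is none. Choose $I$ with $\zeta\sum_{i\le I}1/i\ge6$. The probability that fewer than $j$ extensions of the first phase can be followed by $I$ extensions of the second is $O(nR^{O(j+I)}N^{-6})=O(N^{-4})$. This gives $i\le I$ and the size bounds, with $C_2$ independent of $\zeta$. We take $\eta$ so small that all weights are at most $1/(2R^5)$.

To prove the first claim, let $F$ be a basic form with a point in $S_0$. All its points lie within $R^5$ of $S_0$. For a critical loop, this holds because (E3) is unavailable. Let $x\notin S_0$ be a point of $F$. Since (E2) is unavailable, Lemma 4 applies to $u_{F,x}$ with
$$\tau=|\operatorname{val}F|\le2k\epsilon<\epsilon^{1/4}=\theta_0^{C_1}.$$
So every neighbour of $x$ in $F$ is within $\theta_0$ of another point. Since (E1) is unavailable, these neighbours lie in $S_0$.

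Thus every edge of $F$ has an endpoint in $S_0$. Any basic form sharing an edge with $F$ then also has a point in $S_0$, so the argument covers all of $\mathcal F$.

For the second claim, (E1) and (E2) of weight $\theta$ are unavailable for the final set $S$. The first fact gives the distance bound. The second allows us to apply Lemma 4(1) with $\tau=|\operatorname{val}F|$. ∎

## 5 Magnifying Small Improvements

We assume the conclusions of Lemma 11. Within a component, the values occupy only a few scales, and small values can be reproduced by small edge weights.

**Lemma 12.** *There is $C_3=C_3(\delta)$, independent of $\zeta$, with the following property. For each component $\mathcal F$, with $i$ and $\theta$ as in Lemma 11, there is $1\le Q=O(\theta^{-C_1})$ such that:*

1. *The numbers $|\operatorname{val}F|$, $F\in\mathcal F$, are covered by at most $C_3i$ intervals $[t/Q,t]$.*
2. *For every $t>0$ there is a vector $c_t$ with $\|c_t\|_\infty\le Qt/m$ such that $c_t(F)=\operatorname{val}F$ for all $F\in\mathcal F$ with $|\operatorname{val}F|\le t$.*

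*The implied constant in the bound on $Q$ may depend on $\zeta$.*

*Proof.* For each $q\in S_0$, choose an auxiliary point $y_q$ of the plane within $R$ of $q$ and at distance at least $1$ from $S_0$. For each point $x\notin S$ occurring in $\mathcal F$, choose a neighbour $q\in S_0$ of $x$ in some form of $\mathcal F$, and put $y(x)=y_q$. For every $F\in\mathcal F$ containing $x$, both $x$ and $y(x)$ lie in the set that defines $\operatorname{osc}_\theta(u_{F,x})$.

Obtain $F'$ from $F$ by replacing each point $x\notin S$ by $y(x)$. Then
$$\operatorname{val}F=\operatorname{val}F'+\sum_{x\notin S}\big(u_{F,x}(x)-u_{F,x}(y(x))\big).\tag{2}$$
Let $M(F)$ be the maximum of $|\operatorname{val}F'|$ and the numbers $\operatorname{osc}_\theta(u_{F,x})$ for the points $x\notin S$ of $F$. By (2) and Lemma 11,
$$\frac{|\operatorname{val}F|}{m+1}\le M(F)\le(1+2m\theta^{-C_1})\,|\operatorname{val}F|.\tag{3}$$

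The functions $u_{F,x}$ with $x\notin S$ have coefficient vectors in $\mathbb Z^{S_0}$, so there are at most $(2m+1)^{C_2}$ of them. The forms $F'$ have norm at most $m$ and lie in a space of dimension at most $|S_0|(|S|+|S_0|)\le2C_2^2i$. By Lemma 2(1), the numbers $M(F)$ are covered by $C_3i$ intervals of bounded ratio, where $C_3=(2m+1)^{C_2}+2C_2^2$. Together with (3), this proves the first claim.

For the second claim, we use Lemma 2(2) with threshold $(1+2m\theta^{-C_1})t$. Applied to the forms $F'$ and the functional $\operatorname{val}$, it gives a vector $c'$. For each $x\notin S$, applied to the coefficient vectors of the $u_{F,x}$ and the functional $u\mapsto u(x)-u(y(x))$, it gives a vector $c^x\in\mathbb R^{S_0}$. Define
$$c_t(e)=c'(e)\ \text{ for edges within }S,\qquad c_t(xq)=c'(y(x)q)+c^x_q\ \text{ for }x\notin S,\ q\in S_0 .$$
By (2) and (3), this vector has the required properties. ∎

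We now combine these vectors into a potential. Put $\gamma=\delta/20$ and $\delta_2=\gamma\delta_1/2$, and fix
$$\zeta=\frac{\delta_2}{4C_1(C_3+1)}.$$

**Lemma 13.** *There is a vector $\psi$ with $\|\psi\|_\infty\le1$ such that, for every basic form $F$, the number $\psi(F)$ has the sign of $\operatorname{val}F$ and*
$$N^{-\delta_2}|\operatorname{val}F|^\gamma\le|\psi(F)|\le|\operatorname{val}F|^\gamma .$$

*Proof.* We define $\psi$ separately on the edges of each component, and set it to zero elsewhere. Let $t_1>\dots>t_J$, with $J\le C_3i$, be the upper ends of the intervals from Lemma 12. We may assume $t_1\le1$. Put
$$\psi=\sum_{j=1}^J(4Q^2)^{-j}\,t_j^{\gamma-1}\,c_{t_j}.$$
Then $\|\psi\|_\infty\le1$.

Let $F$ be in the component, let $v=|\operatorname{val}F|$, and let $l$ be the largest index with $t_l\ge v$. Then $v\ge t_l/Q$. The terms of $\psi(F)$ behave as follows.

- For $j\le l$, term $j$ has the sign of $\operatorname{val}F$ and absolute value $(4Q^2)^{-j}t_j^{\gamma-1}v\le(4Q^2)^{-j}v^\gamma$.
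- Term $l$ has absolute value at least $(4Q^2)^{-l}v^\gamma/Q$.
- For $j>l$, term $j$ has absolute value at most $(4Q^2)^{-j}Qv^\gamma$. These terms sum to at most $(4Q^2)^{-l}v^\gamma/(3Q)$.

Hence the sign is correct, and $(4Q^2)^{-J-1}v^\gamma\le|\psi(F)|\le v^\gamma$. Finally,
$$(4Q^2)^{J+1}=O\big(\theta^{-2C_1(C_3+1)i}\big)=O(N^{\delta_2/2})\le N^{\delta_2}.\qquad∎$$

We return to the original scale and state our main technical result. It concerns arbitrary runs of 2-opt.

**Theorem 14.** *For every $\delta\in(0,1]$ there are $\eta>0$ and $N_0$ such that the following holds whenever $N\ge\max\{n,N_0\}$ and $\rho\phi\le N^\eta$. Let $n$ independent points in $\mathbb R^2$ have densities bounded by $\phi$. With probability at least $1-N^{-3}$, every run satisfies*
$$T\le N^\delta\big(n+L\sqrt n+T_{\mathrm{far}}\big),$$
*where $T$ is its number of steps, $T_{\mathrm{far}}$ is its number of far steps, and $L$ is the length of its initial tour.*

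*Proof.* Scale as in Section 2.2. The conclusions of Lemmas 6 and 11 hold with probability at least $1-N^{-3}$. Take $\mathcal M$ from Lemma 8 and $\psi$ from Lemma 13.

Each member of $\mathcal M$ has gain $g\ge N^{-20}$, so $g^\gamma\ge N^{-\delta}$. If it is a slide or a critical loop, its form $F$ is basic, and $\psi(F)\ge N^{-\delta_2}g^\gamma$. For any other loop, one of $\operatorname{val}\alpha$ and $\operatorname{val}\beta$ is at least $g/2$, and the other is at least $-N^{-\delta_1}g$. Thus
$$\psi(\alpha+\beta)\ge\big(\tfrac12N^{-\delta_2}-N^{-2\delta_2}\big)g^\gamma .$$

In all cases the form has $\psi$-value at least $N^{-2\delta}$. Since $\|\psi\|_\infty\le1$, Lemma 8 gives $|\mathcal M|=O(N^{2\delta}U)$, and so $T=O(N^{2\delta}U)$.

The scaled initial tour has length at most $RL\sqrt n$. Hence $U\le n+T_{\mathrm{far}}+RL\sqrt n/\epsilon$. This proves the theorem with $4\delta$ in place of $\delta$, which suffices as $\delta$ was arbitrary. ∎

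**Theorem 15.** *For every $\delta>0$ there is $C$ such that the following holds for $\phi$-perturbed and for Gaussian instances. Under every pivot rule, the expected number of steps of 2-opt restricted to near 2-changes is*
$$O\big(n^{3/2+\delta}+(\rho\phi)^C\big)$$
*from an arbitrary initial tour, and*
$$O\big(n^{1+\delta}+(\rho\phi)^C\big)$$
*from any $O(\log n)$-approximate initial tour. For spread instances, both bounds also hold for 2-opt restricted to $K$-list 2-changes, with $K$ in place of $\rho$.*

The second bound covers the nearest neighbour tour, all insertion heuristics [14] and the greedy tour [13].

*Proof.* We may assume $\delta\le1$. Let $\Lambda$ be the maximum of $T/(n+L\sqrt n)$ over all runs of the restricted algorithm. By Theorem 14, $\mathbb P(\Lambda>N^\delta)\le N^{-3}$ for all $N\ge N_1:=\max\{n,N_0,(\rho\phi)^{1/\eta}\}$. Hence $\mathbb E\Lambda^2=O(N_1^{2\delta})$.

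The diameter $D$ of the instance satisfies $\mathbb ED^2=O(\log n)$. Every tour has length at most $nD$, and the optimal tour has length $O(D\sqrt n)$ [7]. The Cauchy–Schwarz inequality bounds the two expectations by $O(N_1^{3/2+2\delta})$ and $O(N_1^{1+2\delta})$. Renaming $\delta$ gives the claims.

For a spread instance, divide the square into at most $n$ equal cells of side $\Theta\big(\sqrt{\phi(K+\log N)/n}\big)$, with a large constant. By a Chernoff bound, each cell contains more than $K$ points with probability at least $1-N^{-3}$. All $K$-list 2-changes are then near for some $\rho=O\big(\sqrt{\phi(K+\log N)}\big)$. This is also true, trivially, if the side exceeds $1$. So $\mathbb P(\Lambda>N^\delta)\le2N^{-3}$ for all $N\ge n$ above a fixed polynomial in $K\phi$, and we conclude as before. ∎

## 6 Local Optima and a Lower Bound

### 6.1 Short Lists Suffice

On spread instances, the restriction to neighbour lists is only a choice of pivot rule for ordinary 2-opt. The proof uses an observation of Chandra et al. [4]: two long, nearly parallel edges that start close together allow an improvement.

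**Theorem 16.** *There is an absolute constant $C$ such that the following holds for spread instances and $K\ge(\phi\log n)^C$. With probability $1-O(1/n)$, every tour that admits an improving 2-change admits an improving $K$-list 2-change.*

*Proof.* An improving 2-change can always be labelled so that $|bc|<|ab|$. So we may assume $K<n$.

Take a large multiple of $\sqrt{\phi\log n/n}$ as the unit of length. The sum of the densities is then at most some $M=\Theta(\phi^2\log n)$. Let $j=\lceil3\log_2n\rceil$, and let $r\ge1000j$ be a large multiple of $M^4$. With probability $1-O(1/n)$, every unit disk centred in the square contains a point, and every point has $O(MR_0^2)\le K$ others within distance $R_0=r$. It suffices to show that a tour without an improving $K$-list 2-change has no edge longer than $r$.

Suppose that $|ab|>r$, and orient the tour so that $a$ follows $b$. For $i=1,\dots,j$, mark the two spots on the segment $ba$ at distances $r/4+100i$ and $r/4+100i+3$ from $b$. Choose points $c$ and $c'$ within distance $1$ of these spots. Let $d$ and $d'$ be their successors.

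The 2-change $(a,b,c,d)$ is not improving, so $|ab|+|cd|\le|bc|+|ad|$. This inequality also holds if $d=b$. Since $|bc|+|ca|\le|ab|+O(1/r)$, we get $|ac|+|cd|-|ad|=O(1/r)$. The angle $\omega$ between $c-a$ and $d-c$ therefore satisfies
$$\omega^2\min\{|cd|,|ac|\}=O(1/r).\tag{4}$$
The same holds for $c'$ and $d'$.

Suppose that both $cd$ and $c'd'$ are longer than $20$. By (4), their directions differ by less than $60^\circ$. As $|cc'|\le5$, we have $|dd'|\le5+\max\{|cd|,|c'd'|\}$. Replacing $cd,c'd'$ by $cc',dd'$ is then an improving $K$-list 2-change, which is impossible.

So one of the two edges, say $cd$, has length at most $20$. Given $a$ and $b$, the point $c$ lies in a set of area $O(1)$. Given also $c$, (4) confines $d$ to area $O(r^{-1/2})$. The $2j$ points obtained for $i=1,\dots,j$ are distinct from each other and from $a,b$. Such a configuration exists with probability at most
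$$n^2\big(O(M^2r^{-1/2})\big)^j\le n^22^{-j}\le1/n.\qquad∎$$

### 6.2 The Exponents Are Optimal

**Theorem 17.** *There is a constant $C$ such that the following holds with probability $1-O(1/n)$ for uniform points in the unit square. Let $K\ge C\log n$, $\rho\ge C\sqrt{\log n}$ and $C\sqrt n\le L\le n/\log n$. Then some tour of length at most $L$ starts a run of*
$$\Omega\big(L\sqrt{n/\log n}\big)$$
*steps, all of which are both near and $K$-list 2-changes.*

*Proof.* Take a square grid whose spacing is a large multiple of $\sqrt{\log n/n}$, and use the spacing as the unit. With probability $1-O(1/n)$, every grid site has a point within $1/100$, and every point has $O(\log n)$ others within distance $2$. We identify each site with one such point. For a suitable $w=\Theta(\sqrt{n/\log n})$, the grid contains columns $-w,\dots,22w$ and rows $-2w,\dots,2w$.

Let $1\le j\le w$. The initial tour contains two kinds of pieces.

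- For $0\le s<w$, a path $P_s$ visits column $s$ from row $-2w$ to row $2w$.
- For $1\le i\le j$ and $|y|\le2w-i$, the site $(-i,y)$ is a *tip*. Its two tour neighbours are sites reserved for it in columns $20w,\dots,22w$.

Join these $O(jw)$ pieces arbitrarily, together with one short path through all remaining points. In the original scale, the tour has length $O(jw+\sqrt n)$.

Suppose that a tip $x$ lies directly to the left of a path vertex $q$. Suppose also that the two tour neighbours of $q$ lie in the adjacent rows, each in the column of $x$ or of $q$. Write the tour as $\dots a,x,b,\dots,p,q,p',\dots$. First replace $xb,pq$ by $xp,bq$. Then replace $ax,qp'$ by $aq,xp'$. Both steps produce tours, and together they exchange the roles of $x$ and $q$.

For exact grid positions, $|xb|-|qb|\ge0.97$ and $|pq|-|px|\ge1-\sqrt2$, and likewise for $a$ and $p'$. The actual positions change each gain by at most $0.08$, so both steps are improving. Each replaces a long edge at $x$ by an edge of length less than $2$. So both are near and $K$-list 2-changes.

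We proceed in rounds $i=1,\dots,j$. Before round $i$, the vertex of $P_s$ in row $y$ lies in column $s-\min\{i-1,\,2w-|y|\}$. In round $i$, exchange the tips of column $-i$, row by row, with the vertices of $P_0$. Then exchange the new tips with the vertices of $P_1$, and so on. The conditions above hold at every exchange, and the invariant is preserved.

The run has at least $4jw^2$ steps. Taking $j$ to be a small multiple of $L/w$ proves the theorem. ∎

For $L=n/\log n$, this gives $\Omega((n/\log n)^{3/2})$ steps. The same construction gives this number of steps on every Gaussian instance with $\sigma=1$, since the densities are then bounded above and below on the unit square.

## 7 Discussion

Table 1 compares the planar bounds. The earlier ones allow far 2-changes at every step, so they concern a larger class of runs.

| | 2-changes | Arbitrary initial tour | Insertion tour |
|---|---|---|---|
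| Englert, Röglin & Vöcking [5] | all | $\tilde O(n^{4+1/3}\phi^{8/3})$ | $\tilde O(n^{3+5/6}\phi^{8/3})$ |
| Manthey & van Rhijn [11] | all | $O(n^{4+1/3}/\sigma^2)$ | – |
| This paper | near | $O(n^{3/2+\delta}+(\rho\phi)^C)$ | $O(n^{1+\delta}+(\rho\phi)^C)$ |

*Table 1: Expected numbers of steps. The second row assumes $\sigma=O(1/\sqrt{n\log n})$.*

On uniform instances with polylogarithmic lists, our results give the exponent for every initial length. If $C\sqrt n\le L\le n$, the longest run from a tour of length at most $L$ has $L\,n^{1/2+o(1)}$ steps with high probability, and it ends in a 2-optimal tour. Thus neighbour lists and a reasonable initial tour together guarantee near-linear convergence, whatever the order in which improvements are made. Theorem 17 shows that the lists alone do not.

For Gaussian instances, the additive term is negligible once $\rho/\sigma\le n^c$, for a small $c=c(\delta)>0$. Polynomially small noise therefore suffices. However, the exponent $C$ in Theorem 15 is large and depends on $\delta$. For very small $\sigma$, the bound of [11] remains better.

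We do not improve the bound for pivot rules that make many far 2-changes. For Gaussian instances, our theorem covers lists truncated by length but not lists truncated only by rank, since the latter contain long edges in the tails.

Finally, Lemma 10 balances the $\ell^2$ possible locations of a far end against two angular constraints. In higher dimensions the number of locations grows faster. For 3-opt, a single step can move both ends of a long edge, which removes one of the constraints. We do not know whether near-linear bounds hold for every pivot rule in either setting.
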